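# Gromov Hyperbolic Kähler Metrics on Products of Balls

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $M=X\times Y$ be a product of two complex manifolds of positive dimension. We study how negatively curved a complete Kähler metric $g$ on $M$ can be. Our conventions are $|v|^2=g_{i\bar j}v^i\bar v^j$ and
$$R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+g^{a\bar b}\,\partial_kg_{i\bar b}\,\partial_{\bar l}g_{a\bar j}.$$
If a complete simply connected Kähler manifold has sectional curvature bounded above by a negative constant, then two things follow. First, after scaling, the holomorphic bisectional curvature satisfies
$$R(v,\bar v,w,\bar w)\le -|v|^2|w|^2.\tag{1.1}$$
Second, there is a constant $C$ such that every Lipschitz loop $c$ bounds a Lipschitz disc $D$ with
$$\operatorname{Area}(D)\le C\operatorname{Length}(c).\tag{1.2}$$
Inequality (1.2) implies that the manifold is hyperbolic in the sense of Gromov [1], that is, its geodesic triangles are uniformly thin.

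Yang [8] proved that the polydisc has no complete Kähler metric whose bisectional curvature lies between two negative constants. For arbitrary products, Seshadri [4] excluded pinched negative sectional curvature, and Seshadri and Zheng [5] excluded pinched negative bisectional curvature. Tam and Yu [6] showed that (1.1) is still impossible on a product if the Ricci curvature is bounded below by $-C(1+r^2)$, where $r$ is the distance from a point. Each of these theorems assumes a lower curvature bound. They leave the following problem open.

**Question**: Can a product $X\times Y$ carry a complete Kähler metric with sectional curvature at most $-1$?

Condition (1.1) by itself is not an obstruction. Jones [2] constructed a complete bounded holomorphic disc in $\mathbf C^3$. The product of two such discs lies in a compact part of a large ball, and the complex hyperbolic metric of that ball induces a metric satisfying (1.1). However, this metric is bi-Lipschitz to a Riemannian product of two unbounded spaces, so it is not Gromov hyperbolic. One might therefore hope that (1.1) and (1.2) together exclude a product structure. We show that they do not.

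**Theorem 1.** *For all $p,q\ge1$, the product of unit balls $B^p\times B^q\subset\mathbf C^{p+q}$ carries a complete Kähler metric $g$ which satisfies both (1.1) and (1.2). In particular $g$ is Gromov hyperbolic and has bisectional curvature at most $-1$. The metric is real analytic and invariant under $U(p)\times U(q)$.*

**Remark 1**: Theorem 1 settles the large-scale form of the Question, in which the sectional curvature bound is replaced by its consequences (1.1) and (1.2). It falls short of the Question itself, since we prove no upper bound for the sectional curvature. It does show that a negative answer cannot be deduced from (1.1) and (1.2) alone, even for the bidisc.

**Remark 2**: By the theorem of Tam and Yu, no metric as in Theorem 1 can have Ricci curvature bounded below, or even bounded below by $-C(1+r^2)$.

The manifolds in Theorem 1 are bounded domains, so bounded holomorphic functions separate their points. In contrast with the complex hyperbolic ball, none of the nonconstant ones has continuous values on the ideal boundary.

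**Theorem 2.** *For the metrics constructed in Theorem 1, every holomorphic function on $B^p\times B^q$ which extends continuously to the Gromov compactification is constant.*

The metric comes from a bounded potential which is a sum of terms $E_n(w)u_n(z)$, where $(z,w)$ stands alternately for $(x,y)$ and $(y,x)$. The factor $u_n$ is a very small lacunary polynomial which gives definite width to a thin shell near $|z|=1$. The phenomenon behind it, that a bounded holomorphic map can have large radial variation, goes back to Rudin [3] and underlies the example of Jones. The factor $E_n$ makes this shell much wider away from $w=0$. We fill a loop by moving it toward $w=0$ and then across the shell, one shell at a time. To pass from (1.2) to hyperbolicity without bounded geometry we use a theorem of Wenger [7].

## §2. Rotationally Symmetric Potentials on the Ball

In this section we prove two lemmas on a single ball. For a real function $u$ we write $\partial\bar\partial u$ for the quadratic form $u_{i\bar j}\,dz^id\bar z^j$. Call $u$ *admissible* if it is nonzero and
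$$u(z)=\sum_{m\ge1}c_m|z|^{2m},\qquad c_m\ge0,\qquad \sum c_m<\infty .$$
For such a function set
$$k(t)=\sum m^2c_mt^{2m-2},\qquad h(t)=\sum mc_mt^{2m-2},\qquad \tau(t)=\int_0^t\sqrt{k}.\tag{2.1}$$
Write $z=t\xi$ with $|\xi|=1$. Split a vector $v$ tangent to the unit sphere as $v'+v''$, where $v'$ is its component along $i\xi$. Differentiation gives
$$\partial\bar\partial u=k(t)\,dt^2+\gamma_t,\qquad \gamma_t(v)=t^2k(t)|v'|^2+t^2h(t)|v''|^2.\tag{2.2}$$
The functions $h$ and $k$ are nondecreasing, and $h|dz|^2\le\partial\bar\partial u\le k|dz|^2$.

**Lemma 2.1.** *Let $u$ be admissible with $\sum c_m\le4$. Fix $v$ and put $\lambda(t)=\gamma_t(v)^{1/2}$. Then*
$$\int_0^t\sqrt{k}\,\lambda\le2\lambda(t),\qquad 0\le t<1.$$

Proof. Assume $v\ne0$ and let $\sigma_j=\sum m^jc_mt^{2m}$. Then $t\sigma_j'=2\sigma_{j+1}$ and $\lambda^2=\sigma_2|v'|^2+\sigma_1|v''|^2$. The Cauchy–Schwarz inequality gives $\sigma_2^2\le\sigma_1\sigma_3$ and $\sigma_1^2\le\sigma_0\sigma_2$. Hence, for $t>0$,
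$$\frac{\lambda'}{\lambda}\ge\frac{\sigma_2}{t\sigma_1}\ge\frac1t\sqrt{\frac{\sigma_2}{\sigma_0}}\ge\frac12\sqrt k .$$
Multiplying by $2\lambda$ and integrating proves the lemma.

**Lemma 2.2.** *For every $\varepsilon>0$ and $0<r<1$ there is an admissible polynomial $u$ such that*

*(i) $\tau(1)=1$;*

*(ii) $u\le\varepsilon$ on the closed unit ball;*

*(iii) $k\le\varepsilon$ on $[0,r]$;*

*(iv) $\tau^2\le\varepsilon h$ on $[0,1]$.*

Proof. For positive integers $I$ and $L$ let
$$u=\delta\sum_{i=I+1}^{I+L}|z|^{2m_i},\qquad m_i=2^i,$$
where $\delta>0$ is determined by (i). The intervals $[1-1/m_i,\,1-1/(2m_i)]$ have disjoint interiors, and on the $i$-th of them $\sqrt k\ge\sqrt\delta\,m_i/e$. Thus $1=\tau(1)\ge\sqrt\delta\,L/(2e)$. It follows that $\delta\le4e^2/L^2$ and $u\le4e^2/L$. Fix $L$ so large that (ii) holds.

As $I\to\infty$ we have $k(r)\to0$. Moreover $\tau(t)\le\sqrt\delta\sum t^{m_i}$, so
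$$\tau(t)^2\le L\delta\sum t^{2m_i}\le L2^{-I}h(t).$$
Therefore (iii) and (iv) hold for large $I$.

## §3. The Kähler Metric on $B^p\times B^q$

In this section we construct the metric, compare it with a simpler one, and verify completeness and (1.1). Denote points of $M=B^p\times B^q$ by $(x,y)$, and put
$$(z_n,w_n)=(x,y)\ \text{ for $n$ odd},\qquad (z_n,w_n)=(y,x)\ \text{ for $n$ even}.$$

We choose admissible polynomials $u_n(z_n)$ and radii $R_n$ by induction, starting from $R_{-1}=R_0=1/2$ and $S_0=2$. The functions (2.1) of $u_n$ are denoted by $k_n,h_n,\tau_n$. For $n\ge1$ define
$$S_n=2+\sum_{1\le m<n}e^{2N_m}k_m(1),\qquad N_n=8\sqrt{S_n},\qquad \varepsilon_n=2^{-n-2}N_n^{-2}e^{-2N_n}.\tag{3.1}$$
Let $u_n$ be given by Lemma 2.2 with $\varepsilon=\varepsilon_n$ and $r=R_{n-2}$. This determines $S_{n+1}$. Now take $R_n\in(R_{n-1},1)$ so close to $1$ that
$$\tau_n(R_n)\ge\tfrac12,\qquad (1-R_n)\sqrt{S_{n+1}}\le1.\tag{3.2}$$
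The second inequality also holds for $n=-1,0$. Since $k_n(1)\ge1$, we have $S_n\to\infty$, and so $R_n\to1$. From (3.1) and Lemma 2.2 we obtain
$$\sum_{n\ge1} e^{2N_n}\varepsilon_n\le1,\qquad \tau_n(R_{n-2})\le\tfrac12e^{-N_n},\qquad h_n\ge256\,S_n\tau_n^2.\tag{3.3}$$

Our comparison metric, which is not claimed to be Kähler, is
$$g_0=|dx|^2+|dy|^2+\sum_{n\ge1}e^{2N_n|w_n|}\,\partial\bar\partial u_n(z_n).\tag{3.4}$$
The compact sets
$$K_n=\{|z_n|\le R_n,\ |w_n|\le R_{n-1}\},\qquad n\ge0,$$
exhaust $M$, and $K_{n-1}$ is the part of $K_n$ where $|z_n|\le R_{n-2}$. On $K_n$ we have $|z_m|\le R_{m-2}$ for every $m>n$. The $m$-th term of (3.4) is therefore at most $e^{2N_m}\varepsilon_m|dz_m|^2$ there. Hence $g_0$ is a continuous Riemannian metric. Write $g_0=A+B$, where $A$ involves only $dz_n$ and $B$ only $dw_n$. Then on $K_n$, for $n\ge1$,
$$e^{2N_n|w_n|}\partial\bar\partial u_n\ \le\ A\ \le\ e^{2N_n|w_n|}\partial\bar\partial u_n+S_{n-1}|dz_n|^2,\qquad B\le S_n|dw_n|^2.\tag{3.5}$$
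The bound for $B$ holds for $n=0$ as well.

Now put $E_n=\cosh(2N_n|w_n|)$ and define
$$\Phi=|x|^2+|y|^2+\sum_{n\ge1}E_n\,u_n(z_n),\qquad g=-\partial\bar\partial\log(4-\Phi).\tag{3.6}$$

**Proposition 3.1.** *The form $g$ is a complete real analytic Kähler metric on $M$, invariant under $U(p)\times U(q)$. It satisfies (1.1), and*
$$\tfrac1{16}\,g_0\le g\le8\,g_0.\tag{3.7}$$

Proof. The invariance is clear, and $\Phi\le3$ by (3.3). Both $E_n$ and $u_n$ are sums of squared moduli of holomorphic monomials. Hence $\Phi=\|F\|^2$ for a bounded holomorphic map $F:M\to\ell^2$ whose first components are $x$ and $y$. In particular $\Phi$ is real analytic. The truncations of the sum $\|F\|^2$ converge to $\Phi$ locally uniformly with all derivatives.

Write $E_n=\|f_1\|^2$ and $u_n=\|f_2\|^2$ with $f_1,f_2$ holomorphic. Then
$$\partial\bar\partial(E_nu_n)=\|f_1\otimes df_2+df_1\otimes f_2\|^2,$$
and consequently
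$$\tfrac12E_n\,\partial\bar\partial u_n-u_n\,\partial\bar\partial E_n\ \le\ \partial\bar\partial(E_nu_n)\ \le\ 2E_n\,\partial\bar\partial u_n+2u_n\,\partial\bar\partial E_n.\tag{3.8}$$
Applying (2.2) to $E_n-1$ gives
$$\partial\bar\partial E_n\le\bigl(N_n^2\cosh2N_n+\tfrac12N_n\sinh2N_n\bigr)|dw_n|^2\le2N_n^2e^{2N_n}|dw_n|^2.$$
Thus $u_n\,\partial\bar\partial E_n\le2^{-n-1}|dw_n|^2$ by (3.1). Also $\frac12e^{2N_n|w_n|}\le E_n\le e^{2N_n|w_n|}$. Summing (3.8) over $n$ yields
$$\tfrac14g_0\le\partial\bar\partial\Phi\le2g_0 .$$
Next,
$$g=\frac{\partial\bar\partial\Phi}{4-\Phi}+\frac{|\partial\Phi|^2}{(4-\Phi)^2},\qquad |\partial\Phi|^2\le\Phi\,\partial\bar\partial\Phi .$$
So $\frac14\partial\bar\partial\Phi\le g\le4\,\partial\bar\partial\Phi$, and (3.7) follows.

The metric $-\partial\bar\partial\log(4-|Z|^2)$ on the ball of radius $2$ in $\mathbf C^d$ has curvature tensor $-(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})$, so it satisfies (1.1). For $d\ge p+q$ the first $d$ components of $F$ embed $M$ in this ball. By the Gauss equation, the bisectional curvature of a complex submanifold is at most that of the ambient space. The induced metrics therefore satisfy (1.1), and so does their smooth limit $g$.

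Finally, a curve which crosses the shell $R_{n-2}\le|z_n|\le R_n$ has $g_0$-length at least
$$\tau_n(R_n)-\tau_n(R_{n-2})\ge\tfrac14 .$$
A curve which leaves every compact set crosses infinitely many shells of one parity, and these have disjoint interiors. Its length is infinite, so $g$ is complete.

## §4. The Linear Isoperimetric Inequality

In this section we prove (1.2). By (3.7) we may measure all lengths and areas with $g_0$.

Fix $n\ge1$ and abbreviate $N_n,k_n,\tau_n$ to $N,k,\tau$. Use polar coordinates $z_n=t\xi$ and $w_n=s\eta$. By (2.2) and (3.4), a tangent vector splits orthogonally into three parts: a radial part, measured by
$$a(t,s)\,dt^2+b(t,s)\,ds^2,$$
and two angular parts, in $\xi$ and in $\eta$. We shall repeatedly use the following consequence of (3.4).

*Monotonicity.* The coefficients $a$ and $b$, and both angular metrics, are nondecreasing in $t$ and in $s$.

All the maps below preserve $\xi$ and $\eta$, so we record only their effect on $(t,s)$. They are built from radial truncations $w\mapsto\min(1,\rho/|w|)\,w$, which are Lipschitz in $w$ and $\rho\ge0$. Statements about velocities of Lipschitz curves hold almost everywhere. Recall that two Lipschitz functions have the same derivative almost everywhere on the set where they agree. This takes care of the points where a radius vanishes or where two entries of a minimum coincide.

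For $0\le t\le R_n$ set
$$\alpha(t)=\frac1N\log\frac{\tau(R_n)}{\tau(\max(t,R_{n-2}))}.$$
Then $\alpha(R_n)=0$. By (3.2) and (3.3), $\alpha(t)\ge1$ for $t\le R_{n-2}$. For $t\ge R_{n-2}$ we have
$$s\ge\alpha(t)\ \Longrightarrow\ e^{Ns}\tau(t)\ge\tfrac12,\qquad\qquad s\le\alpha(t)\ \Longrightarrow\ e^{Ns}\tau(t)\le1.\tag{4.1}$$
Define a Lipschitz retraction $P_n:K_n\to K_{n-1}$ by
$$P_n(t,s)=\bigl(\min(t,R_{n-2}),\ \min(s,\alpha(t))\bigr).\tag{4.2}$$

**Lemma 4.1.** *The map $P_n$ does not lengthen any of the three parts of a velocity. Outside $K_{n-1}$ it shortens a radial part proportional to $\partial_t$ by a factor of at least $4$. It sends the face $t=R_n$ into $\{w_n=0\}$.*

Proof. The assertion on angular parts follows from monotonicity, and the last assertion from $\alpha(R_n)=0$. For the radial part we may assume $t>R_{n-2}$. Where $s<\alpha(t)$, the differential kills $\partial_t$ and preserves $\partial_s$, and monotonicity applies again. Where $s>\alpha(t)$, it kills $\partial_s$ and sends $\partial_t$ to $\alpha'(t)\partial_s$. By (3.5), (4.1) and $N=8\sqrt{S_n}$, the length of this vector is at most
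$$\sqrt{S_n}\,|\alpha'(t)|=\frac{\sqrt{k(t)}}{8\,\tau(t)}\le\frac14e^{Ns}\sqrt{k(t)}\le\frac14\sqrt{a(t,s)}.\tag{4.3}$$
This proves the lemma.

The map $P_n$ moves some points a very long way. Nevertheless the area swept out by a loop is controlled, uniformly in $n$.

**Lemma 4.2.** *A Lipschitz loop $c(\theta)$ in $K_n$ is joined to $P_n\circ c$ by a Lipschitz homotopy of area at most*
$$7\int_{\{c\notin K_{n-1}\}}|\dot c|\,d\theta .$$

Proof. We first move $s$ and then $t$. Points of $K_{n-1}$ stay fixed in both steps.

**Step 1**: Consider the homotopy
$$\bigl(t,\ \min(s,\max(\sigma,\alpha(t)))\bigr),$$
where $\sigma$ decreases from $1$ to $0$. It has nonzero $\sigma$-derivative only where $\alpha(t)<\sigma<s$. There it equals $(t,\sigma)$, and its area element is at most
$$\sqrt{b(t,\sigma)}\,\bigl(|\dot z_n|_{(t,\sigma)}+|\dot\eta|_{(t,\sigma)}\bigr)\,d\sigma\,d\theta .\tag{4.4}$$
The subscripts indicate the point at which the length is measured.

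In this region (4.1) and (3.3) give $e^{2N\sigma}h_n(t)\ge S_n$. Hence, by (3.5),
$$A(t,\sigma)\le2e^{2N\sigma}\,\partial\bar\partial u_n\le2e^{-2N(s-\sigma)}A(t,s).$$
Since $b\le S_n$, the $\sigma$-integral of the first term of (4.4) is at most $\sqrt{2S_n}\,N^{-1}|\dot c|\le|\dot c|$.

For fixed $t$, the metric $B$ has the admissible potential
$$|w_n|^2+\sum_{m\not\equiv n\ (\mathrm{mod}\ 2)}e^{2N_mt}\,u_m(w_n),$$
whose coefficients add up to at most $2$. By Lemma 2.1, the $\sigma$-integral of the second term of (4.4) is at most $2|\dot\eta|_{(t,s)}\le2|\dot c|$.

This step ends at the loop $\tilde c=(t,\tilde s)$, where $\tilde s=\min(s,\alpha(t))$. By monotonicity and (4.3), its speed is at most $2|\dot c|$.

**Step 2**: Consider the homotopy $(\min(t,\sigma),\tilde s)$, where $\sigma$ decreases from $R_n$ to $R_{n-2}$. It has nonzero $\sigma$-derivative only where $\sigma<t$. There its $\theta$-derivative has length at most $2|\dot c|$, by monotonicity. By (3.5), (4.1) and (3.2), each point travels a distance
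$$\int_{R_{n-2}}^t\sqrt{a(\sigma,\tilde s)}\,d\sigma\ \le\ e^{N\tilde s}\tau(t)+(1-R_{n-2})\sqrt{S_{n-1}}\ \le\ 2.$$
This step thus contributes at most $4|\dot c|\,d\theta$. Together with the $3|\dot c|\,d\theta$ from Step 1, this proves the lemma.

It remains to add up these areas. Let $c$ be any Lipschitz loop in $M$. Choose $\ell\ge3$ such that $c$ lies in $K_\ell$, and define
$$c_\ell=c,\qquad c_{n-1}=P_n\circ c_n\quad(1\le n\le\ell).$$
By Lemma 4.1, no part of the velocity becomes longer as the index decreases.

**Lemma 4.3.** *Let $4\le n\le\ell$. Almost everywhere on the set where $c_n\notin K_{n-1}$, we have*
$$|\dot c_{n-4}|\le\tfrac12|\dot c_n|.$$

Proof. We begin with an observation on angular parts. Let $m\ge1$, and let $v$ be tangent to the unit sphere in the $z_m$-factor, with Euclidean norm $\|v\|$. At a point with $|z_m|\ge R_m$, the corresponding angular vector has length at least
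$$R_m\sqrt{h_m(R_m)}\,\|v\|\ge8R_m\sqrt{S_m}\,\|v\|,$$
by (3.2) and (3.3). At a point of $K_{m-1}$ its length is at most $R_m\sqrt{S_m}\,\|v\|$, by (3.5). Therefore:

$(*)$ The angular part in $z_m$ is at least halved in passing from a point with $|z_m|\ge R_m$ to a point of $K_{m-1}$.

Now suppose $c_n(\theta)\notin K_{n-1}$. Then $|z_n|=R_{n-2}$ along $c_{n-1}$ near $\theta$. By $(*)$ with $m=n-2$, the angular part in $z_n$ is halved on reaching $c_{n-3}$. For the other two parts there are two cases.

If $|w_n|\le R_{n-3}$ at $c_{n-1}(\theta)$, then $P_{n-1}$ fixes this point. It lies on the face $|z_{n-2}|=R_{n-2}$, so at $c_{n-3}(\theta)$ we have $w_n=0$ and $|z_n|=R_{n-4}$. For almost every such $\theta$, the radial part of $\dot c_{n-3}$ and its angular part in $w_n$ both vanish.

If $|w_n|>R_{n-3}$ at $c_{n-1}(\theta)$, then this point is outside $K_{n-2}$. The radial part of $\dot c_{n-1}$ is in the direction of $|w_n|=|z_{n-1}|$. By Lemma 4.1, $P_{n-1}$ shortens it by a factor of at least $4$. By $(*)$ with $m=n-3$, the angular part in $w_n$ is halved on reaching $c_{n-4}$.

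In both cases all three parts are at least halved, which proves the lemma.

We can now prove Theorem 1. Fix $\theta$, and sort the indices $4\le n\le\ell$ with $c_n(\theta)\notin K_{n-1}$ according to their residues modulo $4$. By Lemma 4.3, for almost every $\theta$ the numbers $|\dot c_n(\theta)|$ in each class add up to at most $2|\dot c(\theta)|$. Lemma 4.2 then gives a homotopy from $c$ to $c_3$ of area at most $56\operatorname{Length}(c)$.

On the convex set $K_3$, the metric $g_0$ lies between the Euclidean metric and $S_4$ times the Euclidean metric. So the straight cone over $c_3$ with vertex at the origin has area at most $S_4\operatorname{Length}(c)$. Altogether $c$ bounds a Lipschitz disc of area at most $(56+S_4)\operatorname{Length}(c)$. By (3.7), the metric $g$ satisfies (1.2) with $C=32(56+S_4)$.

Wenger's theorem [7, Theorem 1.1] reads as follows. A geodesic metric space is Gromov hyperbolic if, for some $\epsilon>0$, every sufficiently long Lipschitz loop $c$ in it bounds a Lipschitz disc of area at most $\frac{1-\epsilon}{4\pi}\operatorname{Length}(c)^2$. The complete manifold $(M,g)$ is a geodesic space, and (1.2) implies this hypothesis. Together with Proposition 3.1, this proves Theorem 1.

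Finally we prove Theorem 2. Let $f$ be holomorphic on $M$ and continuous on the Gromov compactification, and fix $y,y'\in B^q$. By (3.4) and Lemma 2.2 (iii), the part of $g_0$ in the $y$-directions is bounded over compact subsets of $B^q$, uniformly in $x$. Hence the distance between $(x,y)$ and $(x,y')$ is bounded independently of $x$.

Two divergent sequences at bounded distance have the same limit points in the Gromov boundary. It follows that $f(x,y)-f(x,y')\to0$ as $|x|\to1$. By the maximum principle, $f$ is independent of $y$. The same argument shows that $f$ is independent of $x$, and Theorem 2 is proved.
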